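# Dirac multiplets for loop groups and Kac–Moody algebras: arbitrary rank and non-integrable modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Landweber computed the kernel of the cubic Dirac operator for an equal rank pair of loop groups and an integrable representation. We remove the rank hypothesis, for all symmetrizable Kac–Moody algebras. For loop groups $LH\subset LG$, the kernel is nonzero exactly when $H$ meets the conjugacy class attached to the representation. The proof uses a multiplicity formula for Dirac cohomology that holds for every highest weight module. We also show that for Kac–Wakimoto admissible modules the Dirac cohomology contains a multiplet as a direct summand, and that it can be strictly larger than the multiplet.

## 1. Introduction

Let $H\subset G$ be compact Lie groups of equal rank, and let $L(\lambda)$ be an integrable highest weight module of the affine algebra of $G$. Extending [GKRS, Ko], Landweber [L] determined the kernel of the relative cubic Dirac operator on $L(\lambda)\otimes(\text{spinors})$. It is a multiplicity-free sum of simple modules for the affine algebra of $H$, called a *multiplet*. Their highest weights are the dominant ones among the $w(\lambda+\rho_G)-\rho_H$, with $w$ in the affine Weyl group. The operator goes back to Kac and Todorov [KT].

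### Previous results

The strongest extensions known to me are the following.

* Kac, Möseneder Frajria and Papi [KMP1] treat twisted affine algebras in equal rank.
* In [KMP2] they allow unequal rank under two hypotheses. The smaller Cartan subalgebra must be the fixed part of the larger one under an automorphism of the Lie algebra, and $\lambda+\rho$ must vanish on its orthogonal complement.
* Meinrenken [M] treats symmetrizable Kac–Moody algebras in equal rank. Schmidt and Wernli [SW] extend his construction to color Lie algebras, and compute the kernel for affine $\mathfrak{osp}(1|2n)$ relative to its even part.
* For finite-dimensional Lie algebras, Mehdi and Zierau [MZ] treat finite-dimensional modules and quadratic subalgebras of any rank. Huang and Xiao [HX] treat simple modules in parabolic category $\mathcal O$, relative to the Levi subalgebra.

All the kernel formulas above for infinite-dimensional algebras concern integrable modules. For other highest weight modules, [KMP1] proves a non-vanishing theorem and an analogue of Vogan's conjecture, but does not compute multiplicities. For Levi subalgebras and a different functor, semi-infinite cohomology, Arakawa has a Borel–Weil–Bott theorem for admissible modules [A2, Appendix].

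### What is new

Precise statements are in §2.

1. **Theorem A** reduces the multiplicity of every dominant constituent of Dirac cohomology to the case of the Cartan subalgebra. It needs no equal rank, integrability, unitarity or complete reducibility.
2. **Theorem B** computes the Dirac cohomology of all integrable highest weight modules of a symmetrizable Kac–Moody algebra, relative to subalgebras of any rank. For loop groups, **Corollary C** gives the kernel for every closed connected subgroup. Neither hypothesis of [KMP2] is needed.
3. **Theorem D** shows that for non-integral regular dominant weights, including all admissible weights, a multiplet splits off as a direct summand. The complement has no dominant constituent. I show that it can be nonzero, but I do not determine it in general.

Several ideas are borrowed. Section 3 adapts Meinrenken's normal-ordered construction. Writing the relative operator as a difference follows [L], which credits Kazama and Suzuki. Working in stages and comparing with Lie algebra cohomology follow [HPR, MZ], and the use of parity follows [HX]. The conjugacy classes in Corollary C are those of [FHT]. The main new steps are Lemmas 6 and 8.

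## 2. Definitions and results

### 2.1 Pairs of Lie algebras

Let $\mathfrak g=\mathfrak g_-\oplus\mathfrak h\oplus\mathfrak g_+$ be a complex Lie algebra with a nondegenerate invariant symmetric form. Assume that the summands are subalgebras, and that $\mathfrak h$ is finite-dimensional, abelian, and acts diagonalizably on $\mathfrak g_\pm$.

Call $x\in\mathfrak h$ *tame* if the eigenvalues of $\operatorname{ad}x$ are real, are $\ge0$ on $\mathfrak g_+$ and $\le 0$ on $\mathfrak g_-$, and each bounded interval contains finitely many of them, counted with multiplicity. Call $\mathfrak g$ *triangular* if some tame element has centralizer $\mathfrak h$. We always assume this.

A subalgebra $\mathfrak a=\mathfrak a_-\oplus\mathfrak t\oplus\mathfrak a_+$, with $\mathfrak a_\pm\subset\mathfrak g_\pm$ and $\mathfrak t\subset\mathfrak h$, is *compatible* if

* the form is nondegenerate on $\mathfrak a$, and
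* $\mathfrak t$ contains a tame element $x$ of $\mathfrak g$ whose centralizer in $\mathfrak a$ is $\mathfrak t$.

Then $\mathfrak a$ is triangular, and
$$\mathfrak g=\mathfrak a\oplus\mathfrak p,\qquad \mathfrak p=\mathfrak a^\perp=\mathfrak p_-\oplus\mathfrak s\oplus\mathfrak p_+,\qquad \mathfrak h=\mathfrak t\oplus\mathfrak s .$$
Equal rank means $\mathfrak s=0$. We identify $\mathfrak t^*$ with the functionals on $\mathfrak h$ that vanish on $\mathfrak s$. The $\mathfrak t$-weights of $\mathfrak a_+$ are the *positive roots* of $\mathfrak a$.

### 2.2 The Dirac operator

Let $V=V_-\oplus V_0\oplus V_+$ be $\mathfrak g$, $\mathfrak a$ or $\mathfrak p$. Its Clifford algebra has relations $\gamma(y)\gamma(y')+\gamma(y')\gamma(y)=(y,y')$. Fix a nonzero finite-dimensional $\mathbb Z/2$-graded $\mathrm{Cl}(V_0)$-module $S_{V_0}$. The spin module is $S_V=\bigwedge V_-\otimes S_{V_0}$, where $V_+$ acts by contraction. We call $1\otimes S_{V_0}$ the *vacuum space*.

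We take $S_{\mathfrak h}=S_{\mathfrak s}\otimes S_{\mathfrak t}$, so that $S_{\mathfrak g}=S_{\mathfrak p}\otimes S_{\mathfrak a}$. The smallest choice of $S_{\mathfrak s}$ has dimension $2^{\lceil\dim\mathfrak s/2\rceil}$.

Normal ordering $q:\bigwedge V\to\mathrm{Cl}(V)$ puts factors from $V_-$ on the left, antisymmetrized factors from $V_0$ in the middle, and factors from $V_+$ on the right, with the usual signs. Let $b_i,b^i$ be dual bases of $V$ consisting of $x$-eigenvectors, each lying in $V_-$, $V_0$ or $V_+$. For $y$ with $[y,V]\subset V$, set
$$\sigma_V(y)=\tfrac12\sum_i q([y,b_i]\wedge b^i),\qquad 
\phi_V=-\tfrac16\sum_{i,j,k}(b_i,[b_j,b_k])\,q(b^i\wedge b^j\wedge b^k).$$
These sums are finite on each vector and do not depend on the bases. The operator
$$\psi_{\mathfrak g}(y,y')=[\sigma_{\mathfrak g}(y),\sigma_{\mathfrak g}(y')]-\sigma_{\mathfrak g}([y,y'])$$
is a scalar, the Kac–Peterson cocycle (see §3).

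A *shifted $\mathfrak g$-module* is a space $M$ with a linear map $\pi:\mathfrak g\to\operatorname{End}M$ satisfying
$$[\pi(y),\pi(y')]=\pi([y,y'])-\psi_{\mathfrak g}(y,y').$$
We require that $\mathfrak h$ act diagonalizably, with the real parts of the eigenvalues of $x$ bounded above.

Shifted modules are modules over a central extension, so the usual highest weight theory applies. The convention builds in the $\rho$-shift: for a Kac–Moody algebra, $L(\lambda)$ is the simple shifted module of highest weight $\lambda+\rho$ (Lemma 7). We use it because $\mathfrak a$ need not have a Weyl vector.

Write $V(\nu)$ and $U(\nu)$ for the Verma and simple shifted $\mathfrak a$-modules of highest weight $\nu\in\mathfrak t^*$. The multiplicity $[N:U(\nu)]$ is the supremum of the usual multiplicities in finitely generated submodules of $N$.

For a shifted $\mathfrak g$-module $M$, using dual bases of $\mathfrak p$, put
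$$X=M\otimes S_{\mathfrak p},\qquad D=D_{\mathfrak g,\mathfrak a}=\sum_i\pi(b_i)\gamma(b^i)+\phi_{\mathfrak p},\qquad 
H_D(M)=\frac{\operatorname{Ker}D}{\operatorname{Ker}D\cap\operatorname{Im}D}.$$
We check in §3 that $X$ is a shifted $\mathfrak a$-module under $\pi+\sigma_{\mathfrak p}$, and that $D$ commutes with $\mathfrak a$.

Let $F_\xi(M)$ be the weight $\xi$ part of the Dirac cohomology for the pair $(\mathfrak g,\mathfrak h)$, formed with the spin module $\bigwedge\mathfrak g_-$.

### 2.3 The multiplicity formula

Let $\preceq$ be the partial order on $\mathfrak t^*$ generated by declaring $\nu\preceq\nu'$ when $U(\nu)$ is a subquotient of $V(\nu')$. Call $\nu$ *dominant* if it is maximal for $\preceq$. More generally, call $\nu$ *$N$-dominant* if the module $N$ has no subquotient $U(\nu')$ with $\nu'\succ\nu$.

**Theorem A.** *Let $\mathfrak a\subset\mathfrak g$ be compatible, and let $M$ be any highest weight shifted $\mathfrak g$-module. If $\nu\in\mathfrak t^*$ is $X$-dominant, in particular if it is dominant, then*
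$$[H_D(M):U(\nu)]=\dim S_{\mathfrak s}\cdot\dim F_\nu(M).$$
*If $H_\bullet(\mathfrak g_-,M)_\nu$ is concentrated in degrees of one parity, then $\dim F_\nu(M)=\dim H_\bullet(\mathfrak g_-,M)_\nu$.*

### 2.4 Integrable modules

Let $\tilde{\mathfrak g}$ be a symmetrizable Kac–Moody algebra with a standard invariant form, Weyl group $W$ and real Weyl vector $\rho$. Let $*$ be the antilinear anti-involution that exchanges $e_i$ and $f_i$ and fixes the real Cartan subalgebra.

Let $\mathfrak z$ be a $*$-stable subspace of the centre such that $\mathfrak g=\mathfrak z^\perp/\mathfrak z$ is triangular. The main case is $\mathfrak z=0$, $\mathfrak g=\tilde{\mathfrak g}$; nonzero $\mathfrak z$ is used below for non-simple compact groups. Let $\lambda$ be a real weight with $(\lambda+\rho)|_{\mathfrak z}=0$, and let $\Lambda\in\mathfrak h^*$ be induced by $\lambda+\rho$.

**Theorem B.** *Let $\lambda$ be dominant integral, and let $\mathfrak a\subset\mathfrak g$ be any compatible $*$-stable subalgebra. Then*
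$$H_D(L(\lambda))\cong\bigoplus_\nu U(\nu)\otimes S_{\mathfrak s},$$
*where $\nu$ runs over the elements of $W\Lambda\cap\mathfrak t^*$ with $(\nu,\beta)>0$ for every positive root $\beta$ of $\mathfrak a$. If $(y,y^*)>0$ for all nonzero $y\in\mathfrak s$, then $\operatorname{Ker}D=H_D(L(\lambda))$.*

The subalgebra need not be a Kac–Moody algebra. For example, any $*$-stable subalgebra qualifies if the form is nondegenerate on it and it contains a tame element with centralizer $\mathfrak h$.

### 2.5 Loop groups

Let $G$ be compact and simply connected, and let $H$ be **any** closed connected subgroup. Write $\bar{\mathfrak a}\subset\bar{\mathfrak g}=\bigoplus_j\bar{\mathfrak g}_j$ for the complexified Lie algebras, with $\bar{\mathfrak g}_j$ simple. Let $\bar{\mathfrak t}\subset\bar{\mathfrak h}$ come from maximal tori $T_H\subset T_G$, and put $\bar{\mathfrak t}_{\mathbb R}=i\operatorname{Lie}T_H$.

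Choose a small $x_0\in\bar{\mathfrak t}_{\mathbb R}$ such that every root of $\bar{\mathfrak g}$ vanishing on $x_0$ vanishes on $\bar{\mathfrak t}$. Choose positive roots of $\bar{\mathfrak g}$ that are $\ge0$ on $x_0$.

Let $\tilde{\mathfrak g}$ be the sum of the untwisted affine algebras of the $\bar{\mathfrak g}_j$. Let $\lambda$ be a real weight with levels $k_j>-h_j^\vee$, and give the $j$-th factor $k_j+h_j^\vee$ times the basic form. If $\mathfrak z$ is the kernel of $\lambda+\rho$ on the centre, then
$$\mathfrak g=\bar{\mathfrak g}[\tau^{\pm1}]\oplus\mathbb CK\oplus\mathbb Cd,\qquad (K,d)=1,\quad\Lambda(K)=1 .$$
The subalgebra $\mathfrak a=\bar{\mathfrak a}[\tau^{\pm1}]\oplus\mathbb CK\oplus\mathbb Cd$ is $*$-stable and compatible, with $x=d+x_0$. Also $(y,y^*)$ is positive definite on $\mathfrak s=\bar{\mathfrak h}\cap\bar{\mathfrak t}^\perp$. The same choice of $x$ works for twisted loop algebras, so Theorem B covers those too.

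Here $\sqrt2D$ is Landweber's operator, in highest weight conventions. The $\rho$-shift in $\pi$ accounts for normal ordering the constant loops in his cubic term. The module $U(\nu)$ is the usual simple module of highest weight $\nu-\rho_{\mathfrak a}$ (see §5).

A real weight $\nu$ with $\nu(K)=1$ is determined by $(\nu,\nu)$ and its finite part $\bar\nu$. We use the rescaled form to view $\bar\nu$ as an element of $\bar{\mathfrak h}_{\mathbb R}$. Let $\mathcal C_\lambda\subset G$ be the conjugacy class of $\exp(2\pi i\bar\Lambda)$. For simple $G$ and the basic form, this element is $\exp\bigl(2\pi i\frac{\bar\lambda+\bar\rho}{k+h^\vee}\bigr)$.

**Corollary C.** *If $\lambda$ is dominant integral, then $\operatorname{Ker}D\cong\bigoplus_\nu U(\nu)\otimes S_{\mathfrak s}$. Here $\nu(K)=1$, $(\nu,\nu)=(\Lambda,\Lambda)$, and $\bar\nu$ runs over the points of the open fundamental alcove of $H$ with $\exp(2\pi i\bar\nu)\in\mathcal C_\lambda$. In particular,*
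$$\operatorname{Ker}D\ne0\iff H\cap\mathcal C_\lambda\neq\emptyset .$$

Call $\Lambda$ *regular dominant* if $\langle\Lambda,\alpha^\vee\rangle\notin\mathbb Z_{\le0}$ for all positive real roots $\alpha$. This holds for every admissible $\lambda$ in the sense of Kac and Wakimoto [KW]. Let $W(\Lambda)$ be the integral Weyl group, generated by the $s_\alpha$ with $\langle\Lambda,\alpha^\vee\rangle\in\mathbb Z$.

**Theorem D.** *In the setting of §2.5, let $\Lambda$ be regular dominant. Then*
$$H_D(L(\lambda))\cong R\ \oplus\bigoplus_{\substack{\nu\in W(\Lambda)\Lambda\,\cap\,\mathfrak t^*\\ \nu\text{ dominant}}}U(\nu)\otimes S_{\mathfrak s},$$
*where $R$ has no subquotient $U(\nu)$ with $\nu$ dominant. Moreover:*

1. *$R=0$ if $H$ is a torus.*
2. *$R=0$ if $G$ is simple, $k\notin\mathbb Q$ and $\bar\lambda$ is dominant integral.*
3. *$R$ can be nonzero, even for admissible $\lambda$ and equal rank.*

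## 3. Identities for the Dirac operator

Normal ordering turns contraction with $y$ into the supercommutator with $\gamma(y)$. Hence
$$[\sigma_V(y),\gamma(y')]=\gamma([y,y']),\qquad \{\phi_{\mathfrak g},\gamma(y)\}=\sigma_{\mathfrak g}(y).\tag{1}$$

Every graded $\mathrm{Cl}(V_0)$-module is a sum of direct summands of $\mathrm{Cl}(V_0)$, up to parity. So in proving the identities of this section we may take $S_{V_0}=\mathrm{Cl}(V_0)$. All our operators then commute with right multiplication by $\mathrm{Cl}(V_0)$.

**Lemma 1.** *Let $N$ be a vector space. Let $T$ be an even or odd operator on $N\otimes S_V$ that commutes with right multiplication by $\mathrm{Cl}(V_0)$ and supercommutes with $\gamma(V)$. Then $T=T_0\otimes1$. In particular, $T=0$ if $T$ is odd.*

*Proof.* The operator $T$ preserves the joint kernel $N\otimes\mathrm{Cl}(V_0)$ of $\gamma(V_+)$. It acts there as left multiplication by an element of $\operatorname{End}(N)\otimes\mathrm{Cl}(V_0)$. The supercentre of $\mathrm{Cl}(V_0)$ is $\mathbb C$, so this element has the form $T_0\otimes1$. Finally, this subspace generates $N\otimes S_V$ under $\gamma(V_-)$. ∎

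By (1) and Lemma 1, $\psi_{\mathfrak g}$ is scalar, and so it is a 2-cocycle. The operators $\sigma_{\mathfrak g}(\mathfrak h)$ kill the vacuum space and give the natural weight grading of $\bigwedge\mathfrak g_-$. Hence $\psi_{\mathfrak g}(\mathfrak h,\mathfrak g)=0$ and $\psi_{\mathfrak g}$ has weight zero. In particular it vanishes on $\mathfrak g_+\times\mathfrak g_+$ and on $\mathfrak g_-\times\mathfrak g_-$.

The definition of a shifted module says exactly that $\mathcal L=\pi+\sigma_{\mathfrak g}$ is a representation of $\mathfrak g$ on $M\otimes S_{\mathfrak g}$. Using dual bases of $\mathfrak g$, put $D_{\mathfrak g}=\sum\pi(b_i)\gamma(b^i)+\phi_{\mathfrak g}$.

**Lemma 2.**

*(a) $D_{\mathfrak g}$ commutes with $\mathcal L(\mathfrak g)$, and $D_{\mathfrak g}^2=\Omega_{\mathfrak g}\otimes1$ for a module endomorphism $\Omega_{\mathfrak g}$ of $M$. On a highest weight module of highest weight $\Lambda$, we have $\Omega_{\mathfrak g}=\frac12(\Lambda,\Lambda)$.*

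*(b) $X$ is a shifted $\mathfrak a$-module, and $D_{\mathfrak g}=D_{\mathfrak g,\mathfrak a}+D_{\mathfrak a}$ on $X\otimes S_{\mathfrak a}$. The operator $D_{\mathfrak g,\mathfrak a}$ commutes with $\mathfrak a$, and*
$$D_{\mathfrak g,\mathfrak a}^2=\Omega_{\mathfrak g}-\Omega_{\mathfrak a}.\tag{2}$$

*Proof.* (a) By (1), $\{D_{\mathfrak g},\gamma(y)\}=\mathcal L(y)$. Therefore
$$\{[\mathcal L(y),D_{\mathfrak g}],\gamma(y')\}=[\mathcal L(y),\mathcal L(y')]-\mathcal L([y,y'])=0 .$$
By Lemma 1, the odd operator $[\mathcal L(y),D_{\mathfrak g}]$ vanishes. Then $[D_{\mathfrak g}^2,\gamma(y)]=[D_{\mathfrak g},\mathcal L(y)]=0$, so $D_{\mathfrak g}^2=\Omega_{\mathfrak g}\otimes1$. This operator commutes with $\mathcal L$ and $\sigma_{\mathfrak g}$, hence with $\pi$.

For a highest weight vector $v$ and a vacuum vector $s$, we have $D_{\mathfrak g}(v\otimes s)=v\otimes\gamma(\Lambda)s$, where $\mathfrak h^*$ is identified with $\mathfrak h$. This gives the value of $\Omega_{\mathfrak g}$.

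(b) For $y\in\mathfrak a$ we have $\sigma_{\mathfrak g}(y)=\sigma_{\mathfrak p}(y)+\sigma_{\mathfrak a}(y)$. So $(\pi+\sigma_{\mathfrak p})+\sigma_{\mathfrak a}$ is a representation of $\mathfrak a$, which is the first claim. Since $([\mathfrak a,\mathfrak a],\mathfrak p)=0$,
$$\phi_{\mathfrak g}=\phi_{\mathfrak p}+\phi_{\mathfrak a}+\sum_i\sigma_{\mathfrak p}(b_i)\gamma(b^i),$$
with dual bases of $\mathfrak a$. This gives $D_{\mathfrak g}=D_{\mathfrak g,\mathfrak a}+D_{\mathfrak a}$.

By (a) for $\mathfrak g$ and for $\mathfrak a$, the operator $D_{\mathfrak g,\mathfrak a}$ commutes with $\mathcal L(\mathfrak a)$. It also supercommutes with $\gamma(\mathfrak a)$. So it commutes with the action of $\mathfrak a$ on $X$ and anticommutes with $D_{\mathfrak a}$. Squaring gives (2). ∎

Applying (a) to $\mathfrak a$ gives
$$\nu\preceq\nu'\ \Longrightarrow\ (\nu,\nu)=(\nu',\nu')\ \text{ and }\ \nu'-\nu\text{ is a sum of positive roots of }\mathfrak a.\tag{3}$$

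Now apply (b) to the chains $\mathfrak t\subset\mathfrak a\subset\mathfrak g$ and $\mathfrak t\subset\mathfrak h\subset\mathfrak g$. On
$$X\otimes\textstyle\bigwedge\mathfrak a_-\cong(M\otimes\bigwedge\mathfrak g_-)\otimes S_{\mathfrak s}$$
we get, with dual bases $s_i,s^i$ of $\mathfrak s$,
$$D_{\mathfrak g,\mathfrak t}=D_{\mathfrak g,\mathfrak a}+D_{\mathfrak a,\mathfrak t}=D_{\mathfrak g,\mathfrak h}+\sum_i\mathcal L(s_i)\gamma(s^i).\tag{4}$$

For a shifted $\mathfrak a$-module $N$, put $C_\xi(N)=(N\otimes\bigwedge\mathfrak a_-)_\xi$ and $Q=D_{\mathfrak a,\mathfrak t}$. With dual bases $e_i$ of $\mathfrak a_+$ and $f_i$ of $\mathfrak a_-$, we have $Q=\partial^++\partial^-$, where
$$\begin{aligned}
\partial^+&=\sum\pi(e_i)\gamma(f_i)-\tfrac12\sum([e_i,e_j],f_k)\,\gamma(f_i)\gamma(f_j)\gamma(e_k),\\
\partial^-&=\sum\pi(f_i)\gamma(e_i)-\tfrac12\sum([f_i,f_j],e_k)\,\gamma(f_k)\gamma(e_i)\gamma(e_j).
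\end{aligned}$$
These have exterior degrees $+1$ and $-1$. Up to sign, they are the Chevalley–Eilenberg differentials computing $H^\bullet(\mathfrak a_+,N)_\xi$ and $H_\bullet(\mathfrak a_-,N)_\xi$. By (2),
$$Q^2=\partial^+\partial^-+\partial^-\partial^+=\Omega_{\mathfrak a}-\tfrac12(\xi,\xi)\quad\text{on }C_\xi(N).\tag{5}$$
Write $F_\xi(N)=F^0_\xi(N)\oplus F^1_\xi(N)$ for the Dirac cohomology of $Q$ on $C_\xi(N)$, graded by parity. We use the same notation for $\mathfrak g$-modules, as in §2.2.

## 4. Proof of Theorem A

**Lemma 3.** *Let $C=\bigoplus_{i\ge0}C^i$ and $T=T_1+T'$, where $T^2=0$, $T_1$ has degree $1$, and $T'$ does not raise degree. Then $T_1^2=0$. If $T_1$ is acyclic, so is $T$. If $\dim C<\infty$, then $\dim H(C,T)\le\dim H(C,T_1)$.*

*Proof.* The operator $T_1^2$ is the degree 2 part of $T^2$. The top component of a $T$-cycle is a $T_1$-cycle. If it equals $T_1b$ with $b$ homogeneous, then subtracting $Tb$ lowers the degree of the cycle. Induction proves the acyclicity statement.

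If $b$ is homogeneous and $T_1b\neq0$, then $T_1b$ is the top component of $Tb$. So $\operatorname{rank}T\ge\operatorname{rank}T_1$, which proves the inequality. ∎

**Lemma 4.** *Let $N$ be a highest weight shifted $\mathfrak a$-module such that $H_\bullet(\mathfrak a_-,N)_\xi$ is concentrated in one parity. Then $F_\xi(N)$ has the same dimension and parity. In particular, $F_\xi(V(\nu))=0$ for $\xi\ne\nu$.*

*Proof.* The space $C_\xi(N)$ is finite-dimensional, and $Q^2$ is a scalar on it. If the scalar is nonzero, both spaces vanish by (5). If it is zero, Lemma 3 with the grading reversed gives $\dim F_\xi(N)\le\dim H_\bullet(\mathfrak a_-,N)_\xi$. The two spaces have the same Euler characteristic, so the claim follows. ∎

Write $N^+_\nu$ for the space of vectors of weight $\nu$ killed by $\mathfrak a_+$. We call such vectors *singular*.

**Lemma 5.** *If $\nu$ is $N$-dominant, then $H^i(\mathfrak a_+,N)_\nu=0$ for $i>0$, and $\dim N_\nu^+=[N:U(\nu)]$. Consequently $(\,\cdot\,)^+_\nu$ is exact on subquotients of $N$.*

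*Proof.* Let $\Gamma$ be the monoid generated by the positive roots of $\mathfrak a$. The complex $C_\nu(N)$ involves only weights of $N$ in $\nu+\Gamma$. Its cohomology commutes with directed unions, so we may assume that $N$ is finitely generated.

Then $\bigoplus_{\mu\in\nu+\Gamma}N_\mu$ is finite-dimensional. So $N$ has a finite filtration whose factors are simple or have no weight in $\nu+\Gamma$, as in [Kac, Lemma 9.6]. Also $C_\nu(U(\nu))=\mathbb C$, in degree $0$. By the long exact sequences, it suffices to prove
$$H^\bullet(\mathfrak a_+,U(\nu'))_\nu=0\quad\text{whenever }\nu\not\preceq\nu' .$$

This is clear if $\nu'\notin\nu+\Gamma$. Otherwise we induct on $(\nu'-\nu)(x)$, which takes finitely many values in each bounded interval. Embed $U(\nu')$ in the coinduced (dual Verma) module $V'$ of highest weight $\nu'$. The $\mathfrak a_+$-cohomology of $V'$ has the single weight $\nu'\neq\nu$.

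The module $V'$ has the character of $V(\nu')$. So every simple subquotient $U(\nu'')$ of $V'/U(\nu')$ has $\nu''\prec\nu'$, and hence $\nu\not\preceq\nu''$. By induction and the filtration argument above, $H^\bullet(\mathfrak a_+,V'/U(\nu'))_\nu=0$. The long exact sequence finishes the proof. ∎

**Lemma 6.** *Let $N$ be a $\mathbb Z/2$-graded shifted $\mathfrak a$-module with an odd endomorphism $D$, possibly zero. Suppose that $\nu$ is $N$-dominant and that $(D+Q)^2=0$ on $C_\nu(N)$. Then $v\mapsto v\otimes1$ is a quasi-isomorphism*
$$(N_\nu^+,D)\longrightarrow(C_\nu(N),D+Q).$$

*Proof.* Both $\partial^+$ and $\partial^-$ kill $N_\nu^+\otimes1$, so the map is an inclusion of complexes. By Lemma 5, $\partial^+$ is acyclic on the quotient. The operator $D+\partial^-$ does not raise exterior degree. By Lemma 3, $D+Q$ is acyclic on the quotient. ∎

**Proof of Theorem A.** Let $\Lambda$ be the highest weight of $M$. If $(\nu,\nu)\ne(\Lambda,\Lambda)$, both sides of the formula vanish by (2). So assume $(\nu,\nu)=(\Lambda,\Lambda)$. Then $D^2=0$ on $X_\nu^+$, and $D_{\mathfrak g,\mathfrak t}^2=0$ on $C_\nu(X)$. We claim that
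$$H_D(M)^+_\nu\;\cong\;H(X_\nu^+,D)\;\cong\;H(C_\nu(X),D_{\mathfrak g,\mathfrak t})\;\cong\;F_\nu(M)\otimes S_{\mathfrak s}.\tag{6}$$

The first isomorphism follows from the exactness in Lemma 5. The second is Lemma 6 together with (4).

For the third, decompose according to the $\mathfrak h$-weights of $M\otimes\bigwedge\mathfrak g_-$:
$$C_\nu(X)=\bigoplus_{\xi\in\mathfrak h^*,\ \xi|_{\mathfrak t}=\nu}C_\xi(M)\otimes S_{\mathfrak s}.$$
By the second formula in (4), each summand is a subcomplex. On it,
$$\{D_{\mathfrak g,\mathfrak t},\gamma(y)\}=\xi(y)\qquad(y\in\mathfrak s).$$
So the summand is acyclic unless $\xi|_{\mathfrak s}=0$, that is, unless $\xi=\nu$. On that summand the differential is $D_{\mathfrak g,\mathfrak h}$. This proves (6).

By Lemma 5, $\dim H_D(M)_\nu^+=[H_D(M):U(\nu)]$. The last assertion of the theorem is Lemma 4 applied to $\mathfrak g$. ∎

## 5. Integrable modules

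We now work in the setting of §2.4, and extend $\rho$ by zero on the root spaces. For $\mathfrak z=0$, the following lemma is due to Meinrenken [M].

**Lemma 7.** *The pullback of $\psi_{\mathfrak g}$ to $\mathfrak z^\perp$ is $\rho([y,y'])$. Hence, if $r$ is the usual action on $L(\lambda)$, then $\pi=r+\rho$ makes $L(\lambda)$ a shifted $\mathfrak g$-module of highest weight $\Lambda$.*

*Proof.* Let $\alpha$ be a simple root. Take root vectors $e,f$ for $\pm\alpha$ with $(e,f)=1$, and put $h=[e,f]$. On the vacuum space, $\sigma_{\mathfrak g}(e)=\sigma_{\mathfrak g}(h)=0$ and $\sigma_{\mathfrak g}(f)=\gamma(f)\gamma(h)$. By (1),
$$\psi_{\mathfrak g}(e,f)=\gamma(h)^2=\tfrac12(\alpha,\alpha)=\rho(h).$$

So $c=\psi_{\mathfrak g}-\rho([\cdot,\cdot])$ is a cocycle of degree zero for the root lattice grading. It vanishes on the Cartan subalgebra and on each pair $(e_i,f_i)$. The identity
$$c([e_i,y],y')=c(e_i,[y,y'])-c(y,[e_i,y'])$$
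gives $c=0$ by induction on height. Finally, $r+\rho$ vanishes on $\mathfrak z$. ∎

**Hermitian forms.** Call a Hermitian form on a shifted module *invariant* if $\pi(y)^\dagger=\pi(y^*)$. For real $\lambda$, the module $L(\lambda)$ has a nondegenerate invariant form. By [Kac, Theorem 11.7], this form is positive definite when $\lambda$ is dominant integral, and $(y,y^*)$ is positive definite on $\mathfrak g_\pm$.

Suppose $(y,y^*)$ is also positive definite on $\mathfrak s$. Then $S_{\mathfrak p}$ has a positive definite form with $\gamma(y)^\dagger=\gamma(y^*)$, for which its even and odd parts are orthogonal. The map $*$ takes dual bases to dual bases, and taking adjoints preserves normal ordering. So the defining formulas give $\sigma_{\mathfrak p}(y)^\dagger=\sigma_{\mathfrak p}(y^*)$ and $\phi_{\mathfrak p}^\dagger=\phi_{\mathfrak p}$. Thus the product form on $X$ is invariant and $D$ is self-adjoint. The same applies to $D_{\mathfrak g,\mathfrak t}$, $D_{\mathfrak g,\mathfrak h}$ and $Q$.

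**Proof of Theorem B.** Let $P$ be the set of real $\nu\in\mathfrak t^*$ with $(\nu,\beta)>0$ for all positive roots $\beta$ of $\mathfrak a$.

*Step 1: every simple subquotient $U(\nu)$ of $X$ has $\nu\in P$.*

The $\mathfrak g$-module $E=L(\lambda)\otimes S_{\mathfrak g}=X\otimes S_{\mathfrak a}$ is graded by the root lattice. It therefore extends from $\mathfrak z^\perp$ to a $\tilde{\mathfrak g}$-module in category $\mathcal O$ with real weights.

This module is integrable. Indeed, $\sigma_{\mathfrak g}(f_i)^2$ kills the vacuum space, since $-2\alpha_i$ is not a degree of $\bigwedge\mathfrak g_-$. By (1) and the local nilpotence of $\operatorname{ad}f_i$, the operator $\sigma_{\mathfrak g}(f_i)$ is locally nilpotent. By complete reducibility and unitarity of integrable modules [Kac, Theorems 10.7 and 11.7], $E$ has a positive definite form with $\mathcal L(y)^\dagger=\mathcal L(y^*)$.

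Now $U(\nu)$ is a quotient of a finitely generated submodule $X'\subset X$. The unitary $\mathfrak a$-module $X'\otimes S_{\mathfrak a}$ has finite-dimensional weight spaces, so its quotient $U(\nu)\otimes S_{\mathfrak a}$ is unitary.

Take $0\ne e\in\mathfrak a_\beta$ and $f=e^*$. Then $(e,f)>0$ and $[e,f]=(e,f)t_\beta$, where $t_\beta\in\mathfrak t$ is dual to $\beta$. Since $\{\gamma(t_\beta),\gamma(x)\}=\beta(x)\neq0$, some vacuum vector $s\in S_{\mathfrak a}$ has $\gamma(t_\beta)s\ne0$. Let $v=v_\nu\otimes s$, with $v_\nu$ the highest weight vector. Then $\mathcal L(e)v=0$ and
$$\gamma(e)\mathcal L(f)v=(e,f)\gamma(t_\beta)v\ne0 .$$
Hence $0<\|\mathcal L(f)v\|^2=(e,f)(\nu,\beta)\|v\|^2$.

*Step 2: every $\nu\in P$ is $X$-dominant.*

Suppose $U(\nu')$ is a subquotient of $X$ with $\nu'\succ\nu$. Then (3) and Step 1 give
$$0=(\nu',\nu')-(\nu,\nu)=(\nu'+\nu,\nu'-\nu)>0,$$
a contradiction.

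*Step 3: $X$ is semisimple.*

By Steps 1 and 2, every singular weight vector of $X$ generates a simple submodule. Suppose the sum $X_0$ of all simple submodules were proper. Then $X/X_0$ would contain a nonzero singular vector, with weight in $P$. By Lemma 5 it lifts to a singular vector of $X$. That vector lies in $X_0$, a contradiction.

*Step 4: multiplicities.*

It follows that $H_D(L(\lambda))$ is a direct sum of modules $U(\nu)$ with $\nu\in P$, and that Theorem A applies to every $\nu\in P$. By the Garland–Lepowsky theorem [GL], in shifted weights,
$$H_i(\mathfrak g_-,L(\lambda))=\bigoplus_{w\in W,\ \ell(w)=i}\mathbb C_{w\Lambda}.$$
The $w\Lambda$ are distinct, since their signs on the real coroots determine $w$. So the multiplicity of $U(\nu)$ is $\dim S_{\mathfrak s}$ if $\nu\in W\Lambda$, and $0$ otherwise.

If $(y,y^*)$ is positive definite on $\mathfrak s$, then $D$ is self-adjoint for a positive definite form. Hence $\operatorname{Ker}D\cap\operatorname{Im}D=0$. ∎

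**Shifted modules in the loop case.** In the setting of §2.5, let $y=c\tau^n$ with $c$ central in $\bar{\mathfrak a}$. Then $\sigma_{\mathfrak a}(y)=n\gamma(K)\gamma(y)$. As $\gamma(K)^2=0$, we get $\psi_{\mathfrak a}(y,\cdot)=0$. On loops in $[\bar{\mathfrak a},\bar{\mathfrak a}]$, the cocycle is given by Lemma 7.

So for $\nu(K)=1$, the module $V(\nu)$ is a tensor product of a simple Fock module and ordinary Verma modules for the affine algebras of the simple ideals of $\bar{\mathfrak a}$. These Verma modules have non-critical levels, and their highest weights are given by $\nu-\rho_{\mathfrak a}$.

**Proof of Corollary C.** The roots of $\mathfrak a$ are $\bar\beta+n\delta$ and $n\delta$. For $\nu(K)=1$, we have $(\nu,\bar\beta+n\delta)=\bar\beta(\bar\nu)+n$ and $(\nu,n\delta)=n$. So $\nu\in P$ if and only if $0<\bar\beta(\bar\nu)<1$ for all positive roots $\bar\beta$ of $H$. This is the open fundamental alcove.

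The group $W$ acts on finite parts as the affine Weyl group of $G$. Since $G$ is simply connected, $\bar\nu\in W\bar\Lambda$ if and only if $\exp(2\pi i\bar\nu)\in\mathcal C_\lambda$. Theorem B now gives the decomposition.

Any element of $H\cap\mathcal C_\lambda$ is $H$-conjugate to $\exp(2\pi i\bar\nu)$ with $\bar\nu$ in the closed alcove. Elements of $\mathcal C_\lambda$ are regular in $G$, and each root of $H$ is the restriction of a root of $G$. So $\bar\nu$ lies in the open alcove, and the kernel is nonzero. The converse is clear. ∎

**Example.** Let $G=E_8$, let $H$ be the principal $SO(3)$, and let $\lambda=0$. Then $\bar\Lambda=\rho^\vee/30$, where $\rho^\vee$ is half the sum of the positive coroots. The alcove of $H$ is $\{m\rho^\vee/30:0<m<30\}$.

The orbit $W\bar\Lambda$ consists of the points of $\frac1{30}Q^\vee$ lying on no affine wall, where $Q^\vee$ is the coroot lattice. The positive roots have heights $1,\dots,29$. So $m$ must be an integer prime to $30$:
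$$m=1,7,11,13,17,19,23,29.$$
The multiplet is therefore indexed by the exponents of $E_8$. Using $(\rho^\vee,\rho^\vee)=620$ in the basic form, its members are the $\widehat{\mathfrak{sl}}_2$-modules of level $37198$ and highest weights $1240m-1$. This pair is not covered by [KMP2], because every semisimple automorphism of $E_8$ fixes a Cartan subalgebra.

## 6. Non-integrable modules

We stay in the setting of §2.5 and use two published results. By the tensor product description in §5, they apply to $\mathfrak a$, and likewise to $\mathfrak g$, for weights with $\nu(K)=1$.

**(KK)** [KK]. We have $\nu\preceq\nu'$ if and only if there is a chain $\nu=\nu_0,\dots,\nu_m=\nu'$ with $\nu_j=s_{\beta_j}\nu_{j-1}$, where $\beta_j$ is a positive real root and $\langle\nu_{j-1},\beta_j^\vee\rangle\in\mathbb Z_{<0}$.

**(BGG)** If $\nu$ is regular dominant, then $U(\nu)$ has a resolution whose $i$-th term is $\bigoplus V(w\nu)$. The sum is over the elements $w$ of length $i$ in the Coxeter group $W(\nu)$, and the weights $w\nu$ are distinct.

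The second statement is the BGG resolution of an integrable module, transported by Fiebig's equivalence of non-critical blocks [F]; see [A1]. The equivalence applies because $W(\nu)$ is a product of finite and affine Weyl groups. It follows that
$$H_i(\mathfrak a_-,U(\nu))=\bigoplus_{w\in W(\nu),\ \ell(w)=i}\mathbb C_{w\nu}.\tag{7}$$

The next lemma replaces complete reducibility.

**Lemma 8.** *Let $\nu$ be real and regular dominant for $\mathfrak a$, with $\nu(K)=1$. Let $N$ be a shifted $\mathfrak a$-module with real weights and finite-dimensional weight spaces, on which $\Omega_{\mathfrak a}=\frac12(\nu,\nu)$. Suppose $N$ has a nondegenerate invariant Hermitian form that is definite on $B=N_\nu^+$. Then the submodule $A$ generated by $B$ is isomorphic to $B\otimes U(\nu)$, and the form is nondegenerate on $A$.*

*Proof.* Put $A_0=A\cap A^\perp$ and $\bar A=A/A_0$. The module $A$ is a quotient of $B\otimes V(\nu)$. The form pulls back to the product of the form on $B$ and the Shapovalov form. So $\bar A=B\otimes U(\nu)$, and $A_0$ is the image of $B\otimes\operatorname{rad}V(\nu)$. We must show that $A_0=0$.

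By (BGG), $\operatorname{rad}V(\nu)$ is generated by singular vectors of weights $\xi=s_\beta\nu$, with $s_\beta$ a simple reflection of $W(\nu)$. Fix such a $\xi$. It suffices to show that the singular vectors of weight $\xi$ in $B\otimes V(\nu)$ map to zero in $A$.

Regard $N$ as purely even and write $F=F_\xi$. By (5), $Q^2=0$ on $C_\xi(N)$. So short exact sequences of subquotients of $N$ give six-term exact sequences for $F$.

The reflection $s_\beta$ permutes the positive integral roots other than $\beta$. By (KK), $\nu$ is therefore the only weight $\succ\xi$. By Lemma 5, $[N:U(\nu)]=\dim B$, so neither $A_0$ nor $N/A$ has $U(\nu)$ as a subquotient. Thus $\xi$ is $A_0$-dominant and $(N/A)$-dominant. Lemmas 5 and 6 give
$$F^0(A_0)=(A_0)^+_\xi,\qquad F^0(N/A)\to F^0(N/(A+A^\perp))\ \text{ is onto}.\tag{8}$$

By (7) and Lemma 4, $F(U(\nu))$ is one-dimensional and odd. It is the cohomology of a self-adjoint differential on a nondegenerate finite-dimensional Hermitian space, so its form is nonzero. Hence the form on $F^1(\bar A)=B\otimes F^1(U(\nu))$ is **definite**. Put
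$$I=\operatorname{Im}\bigl(F^1(A)\to F^1(\bar A)\bigr),\qquad J=\operatorname{Ker}\bigl(F^1(\bar A)\to F^1(N/A^\perp)\bigr).$$
The finite-dimensional complexes $C_\xi(A)$ and $C_\xi(N/A^\perp)$ are perfectly paired. The maps $A\to\bar A$ and $\bar A\to N/A^\perp$ are adjoint. Therefore $J=I^\perp$.

Next consider the morphism of short exact sequences
$$\begin{array}{ccccccccc}
0&\to&A&\to&N&\to&N/A&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&\bar A&\to&N/A^\perp&\to&N/(A+A^\perp)&\to&0 .
\end{array}$$
The space $J$ is the image of the lower connecting map $F^0(N/(A+A^\perp))\to F^1(\bar A)$. By (8) and naturality of connecting maps, $J\subset I$. So $I^\perp\subset I$, and definiteness forces $I=F^1(\bar A)$.

The six-term sequence of $0\to A_0\to A\to\bar A\to0$ now shows that $F^0(A_0)\to F^0(A)$ is injective.

Let $u\in A_0$ be the image of a singular vector of weight $\xi$ in $B\otimes V(\nu)$. By Lemma 4, $F(V(\nu))=0$, so $u\otimes1$ is a boundary in $C_\xi(A)$. By injectivity, its class in $F^0(A_0)$ vanishes. By (8), $u=0$. ∎

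**Proof of Theorem D.** Put $N=H_D(L(\lambda))$, and let $\Sigma$ be the set of dominant elements of $W(\Lambda)\Lambda\cap\mathfrak t^*$. By (7) for $\mathfrak g$ and Theorem A, every dominant $\nu$ satisfies
$$[N:U(\nu)]=\begin{cases}\dim S_{\mathfrak s},&\nu\in\Sigma,\\0,&\nu\notin\Sigma.\end{cases}\tag{9}$$
If $\Sigma=\emptyset$, take $R=N$.

Otherwise let $\nu\in\Sigma$. Like $\Lambda$, it is orthogonal to no real root of $\mathfrak g$. This has two consequences.

First, real roots of $\mathfrak a$ are restrictions of real roots of $\mathfrak g$. By (KK), $\nu$ is therefore regular dominant for $\mathfrak a$.

Second, no root of $\bar{\mathfrak g}$ vanishes on $\bar{\mathfrak t}$. So $x$ has centralizer $\mathfrak h$, and $X$ has finite-dimensional weight spaces. Hence $(\operatorname{Ker}D)^\perp=\operatorname{Im}D$, and $N$ inherits a nondegenerate invariant form. By (2), $\Omega_{\mathfrak a}=\frac12(\Lambda,\Lambda)=\frac12(\nu,\nu)$ on $N$.

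The isomorphisms (6) are induced by inclusions that preserve the Hermitian forms. The line $F_\nu(L(\lambda))$ has a nondegenerate form, and $S_{\mathfrak s}$ is positive definite. So the form on $N_\nu^+$ is definite. By Lemma 8, $N_\nu^+$ generates a nondegenerate submodule $A_\nu\cong U(\nu)\otimes S_{\mathfrak s}$.

For distinct $\nu\in\Sigma$ these submodules are orthogonal, because the simple modules $U(\nu)$ are non-isomorphic. Let $R$ be the orthogonal complement of their sum. The weight spaces are finite-dimensional, so $N=R\oplus\bigoplus_{\nu\in\Sigma}A_\nu$. By (9), $R$ has no dominant constituent.

*Assertion 1.* If $H$ is a torus, then $\mathfrak a$ has no real roots. So every constituent of $X$ is dominant, and $R=0$.

*Assertion 2.* Here $X$ is locally finite over $\bar{\mathfrak a}$. So each constituent $U(\nu)$ has $\langle\nu,\bar\beta^\vee\rangle\in\mathbb Z_{>0}$ for the positive roots $\bar\beta$ of $H$. The numbers $\langle\nu,(\pm\bar\beta+n\delta)^\vee\rangle$ with $n\ne0$ are irrational. Again every constituent is dominant, and $R=0$.

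*Assertion 3.* Let $G=SU(3)$, with simple roots $\alpha_1,\alpha_2$ and highest root $\theta$. Let $H\cong U(2)$ be the equal rank subgroup with roots $\pm\theta$, and take $S_{\mathfrak s}=\mathbb C$. Let $\lambda=-\rho/2$, an admissible weight of level $-3/2$. Then
$$\langle\Lambda,\alpha_i^\vee\rangle=\tfrac12,\qquad\langle\Lambda,\theta^\vee\rangle=1,\qquad\langle\lambda,\theta^\vee\rangle=-1 .$$
Put $\xi=\Lambda-\theta=s_\theta\Lambda$. By (BGG), the ordinary weights $\lambda$, $\lambda-\alpha_1$, $\lambda-\alpha_2$ and $\lambda-\theta$ of $L(\lambda)$ each have multiplicity one. Hence $\dim X_\Lambda=1$ and $\dim X_\xi=4$.

Let $e,f$ be root vectors for $\pm\theta$ with $(e,f)=1$, acting on $X$. All other positive root vectors of $\mathfrak a$ kill $X_\xi$. By (2), and (5) in exterior degree zero,
$$D^2=-fe\quad\text{on }X_\xi .$$
Since $\langle\lambda,\theta^\vee\rangle\ne0$, both $f:X_\Lambda\to X_\xi$ and $e:X_\xi\to X_\Lambda$ are nonzero. For the latter, apply $e$ to $(fv_\lambda)\otimes1$. So $D^2$ has rank one on $X_\xi$.

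The odd operator $D$ vanishes on the even line $X_\Lambda$, so $D^3=-fDe=0$ on $X_\xi$. Thus $D$ has Jordan blocks of sizes $3$ and $1$ on $X_\xi$, and $\dim N_\xi=1$.

A constituent $U(\nu)$ of $X$ can have the weight $\xi$ only if $\nu=\Lambda$ or $\nu=\xi$. But $U(\Lambda)_\xi=0$, because $\theta$ is a simple root of $\mathfrak a$ and $\langle\Lambda,\theta^\vee\rangle=1$. So $U(\xi)$ occurs in $N$. It is not dominant, since $\xi\prec\Lambda$. Therefore $R\ne0$. ∎
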